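\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fib}{\mathrm{fib}}
\DeclareMathOperator*{\colim}{colim}

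\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title{A Giraud theorem for commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the homotopy theories of commutative algebras in characteristic zero by exactness properties alone. A presentable $\infty$-category with rational higher homotopy groups of mapping spaces consists of the $E_\infty$-algebras in a stable symmetric monoidal $\infty$-category if and only if coproduct with any object preserves finite limits, sifted colimits commute with finite limits, and pullback reflects equivalences. The modules and their tensor product are constructed from these axioms. In a second part we work in arbitrary characteristic. There the first axiom, a form of base change, singles out the $E_\infty$-operad among operads with trivial unary part, and it forces the algebras of any theory over a stable base to have underlying $E_\infty$-algebras.
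\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Commutative algebra is now practised inside many homotopy theories, among them complexes of sheaves, spectra and motives. The recipe is always the same: one fixes a stable symmetric monoidal category $\cC$ and passes to $E_\infty$-algebras in it. After the cases of spectra \cite{EKMM} and of complexes \cite{KM}, Spitzweck \cite{Sp} set up this theory in general model categories. He proved a base change and a projection formula for modules, and deduced that the coproduct of two algebras is their tensor product. One of the applications he had in view, a theory of schemes relative to $\cC$, was developed by To\"en and Vezzosi \cite{TV}.

In all of this the tensor product is given in advance. One would like to know which homotopy theories the recipe produces, and whether an algebraic geometry with base change could come from any other kind of algebra. For categories of sheaves the corresponding question is answered by Giraud's theorem (see \cite[6.1.0.6]{HTT}), and for categories of modules by Schwede and Shipley \cite{SS}. Axioms for ordinary categories which resemble commutative rings were studied by Diers \cite{Di}. We know of no recognition theorem for the categories $\CAlg(\cC)$ of $E_\infty$-algebras.

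In the first part of the paper we prove such a theorem in characteristic zero. Let $\cA$ be a presentable $\infty$-category such that the homotopy groups $\pi_n$, $n\ge 2$, of its mapping spaces are $\QQ$-vector spaces. We show (Theorem \ref{main}) that $\cA$ is of the form $\CAlg(\cC)$ if and only if
\begin{itemize}
\item coproduct with any object preserves finite limits,
\item sifted colimits commute with finite limits, and
\item a map is an equivalence as soon as one of its pullbacks is.
\end{itemize}
No operad, forgetful functor or tensor product appears in these conditions, and no compact generation is assumed. The last two hold for algebras over any operad in a stable category. The first is base change, stated for algebras instead of modules. So in characteristic zero the base change theorem of \cite{Sp} has a converse. It follows that every additional structure on rational commutative algebras which is compatible with colimits and finite limits is linear (Corollary \ref{linear}). This is a homotopical analogue, over an arbitrary rational base, of Carlson's classification of plethories \cite{Ca}.

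The proof compares the two ways of inverting the loop functor $\Omega$ on augmented objects of $\cA$. The limit along $\Omega$ is the category of modules in the sense of Beck and Quillen (see \cite{BM}). It is presentable, but it has no evident unit object and no evident functor from $\cA$. The colimit along $\Omega$ receives a functor from $\cA$ and inherits a unital tensor product from the coproduct, but it has no evident infinite colimits. We show that the two agree, because the rational $2$-sphere is a commutative cogroup. For algebras over a rational operad it is known that loop objects are infinite loop objects (see \cite{At}, \cite{Sh}). Our comparison adapts the interleaving argument which Heuts and Land \cite{HL} use for $E_n$-algebras. The transport of a tensor product along a localization is the method of \cite{GGN}.

In the second part we allow any characteristic. We show that an operad with trivial unary part whose algebras satisfy the first condition is an $E_\infty$-operad, up to a twist by an invertible object (Theorem \ref{operads}). The closest earlier results are due to Reimaa, Van der Linden and Vienne \cite{RVV}, who characterize commutative algebras among operadic varieties over a field by the associativity of the cosmash product (see also \cite{DHV}), and to Blans and Heuts \cite{BlH}, who characterize the spectral Lie operad by a monoidal property of its free algebra functor.

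In an appendix we show that any algebraic theory over a stable base which satisfies the first condition has a conservative functor to some $\CAlg(\cD)$ preserving colimits and finite limits. We do not obtain an intrinsic characterization of $\CAlg(\cC)$ in positive or mixed characteristic. An example shows that the three conditions do not suffice there.

\section{Preliminaries}

We use the language of \cite{HTT} and \cite{HA}. A functor is \emph{left exact} if it preserves finite limits, including the terminal object. A \emph{tensor category} is a presentable stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. A \emph{tensor functor} is a symmetric monoidal functor which preserves colimits. A stable combinatorial symmetric monoidal model category presents a tensor category, and all tensor categories arise in this way \cite{NS}. A stable $\infty$-category is \emph{rational} if every integer $d\ge 1$ acts invertibly on every object.

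Throughout, $\cA$ is a presentable $\infty$-category with initial object $k$ and terminal object $*$. We write $\cA^\aug:=\cA_{/k}$. This category is pointed, with zero object $k$, and its colimits and pullbacks are computed in $\cA$. The forgetful functor $\cA^\aug\to\cA$ has the right adjoint $A\mapsto A^+:=A\times k$. We usually omit the forgetful functor from the notation.

We will use the following standard facts.

\begin{enumerate}
\item[(F1)] For $\cP$ pointed and presentable, $\Sp(\cP)$ is the limit of the tower $\cdots\xrightarrow{\Omega}\cP\xrightarrow{\Omega}\cP$. It is presentable and stable, and for stable $\cD$ the functor $\Omega^\infty$ induces $\Fun^\lex(\cD,\Sp(\cP))\simeq\Fun^\lex(\cD,\cP)$ \cite[1.4.2.23, 1.4.2.24, 1.4.4.4]{HA}. If $\Omega$ preserves filtered colimits, then $\Omega^\infty\Sigma^\infty\simeq\colim_n\Omega^n\Sigma^n$.

\item[(F2)] For a tensor category $\cC$ the forgetful functor $\CAlg(\cC)\to\cC$ is conservative, preserves limits and sifted colimits, and takes finite coproducts to tensor products \cite[\S 3.2]{HA}. Functors $\cA\to\CAlg(\cC)$ preserving finite coproducts are the same as symmetric monoidal functors $(\cA,\sqcup)\to\cC$ \cite[2.4.3.18]{HA}.

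\item[(F3)] Let $v:\CAlg(\cC)^\aug\to\cC$ be the augmentation ideal. Then the functor $v\Omega^\infty:\Sp(\CAlg(\cC)^\aug)\to\cC$ is an equivalence \cite[7.3.4.7]{HA}.

\item[(F4)] Let $L$ be a localization of a symmetric monoidal $\infty$-category such that $L$-equivalences are stable under tensor product with any object. Then the local objects carry a symmetric monoidal structure for which $L$ is symmetric monoidal \cite[2.2.1.9]{HA}. For a commutative algebra $R$, the map $R\to LR$ is the universal map to a commutative algebra which is local.

\item[(F5)] Consider functors into pointed presentable $\infty$-categories in which filtered colimits commute with finite limits. The Goodwillie approximations $P_n$ commute with postcomposition by left exact functors which preserve filtered colimits, and $n$-homogeneous functors, $n\ge1$, factor through $\Omega^\infty$ \cite[6.1.1.32, 6.1.2.9]{HA}. On a tensor category, the functor $Y\mapsto\bigoplus_m(N_m\otimes Y^{\otimes m})_{h\Sigma_m}$ has the summand $m=n$ as its $n$-th layer $D_n=\fib(P_n\to P_{n-1})$.
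\end{enumerate}

\begin{defi}
We call $\cA$ \emph{commutative} if it satisfies the following axioms.
\begin{enumerate}
\item[(A1)] For every $B\in\cA$ the functor $B\sqcup-:\cA\to\cA$ is left exact.
\item[(A2)] Sifted colimits in $\cA$ commute with finite limits.
\item[(A3)] If some pullback of a map $f$ is an equivalence, then $f$ is an equivalence.
\end{enumerate}
We call $\cA$ \emph{rational} if $\pi_n(\Map(A,B),f)$ is a $\QQ$-vector space for all maps $f:A\to B$ and all $n\ge2$.
\end{defi}

Axiom (A2) passes from $\cA$ to $\cA^\aug$. It implies that sifted colimits in $\Sp(\cA^\aug)$ are computed levelwise, so that $\Omega^\infty$ preserves them.

\begin{lem}\label{degree}
The category $\cA$ is rational if and only if for all $B\in\cA$ and $d\ge1$ the pointed self-map of $S^2$ of degree $d$ acts invertibly on the cotensor $B^{S^2}$. In this case it also acts invertibly on $\Omega^2X$ for all $X\in\cA^\aug$.
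\end{lem}

\begin{proof}
Put $Y=\Map(A,B)$. Then $\Map(A,B^{S^2})=\Map(S^2,Y)$ is fibred over $Y$ with fibres $\Omega^2(Y,f)$. The degree $d$ map acts over $Y$. On each fibre it is a loop map which induces multiplication by $d$ on all homotopy groups. This proves the first claim. The second follows from $\Omega^2X=(X^{S^2}\times_{k^{S^2}}k)\times_Xk$.
\end{proof}

\begin{lem}\label{necessary}
Let $\cC$ be a tensor category and $\Phi:\cA\to\CAlg(\cC)$ a conservative functor which preserves colimits and finite limits. Then $\cA$ is commutative. If $\cC$ is rational, so is $\cA$.
\end{lem}

\begin{proof}
Each axiom asserts that certain maps are equivalences, and by (F2) this can be tested in $\cC$. There $B\sqcup-$ becomes the exact functor $\Phi(B)\otimes-$, all colimits commute with finite limits, and parallel sides of a cartesian square have the same fibre. The degree $d$ map acts on $\Phi(B)^{S^2}\simeq\Phi(B)\oplus\Sigma^{-2}\Phi(B)$ as $\id\oplus d$, so the last claim follows from Lemma \ref{degree}.
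\end{proof}

\begin{rem}
We explain why (A1) is a form of base change. The pushout $E\sqcup_AA'$ is the realization of $E\sqcup A^{\sqcup\bullet}\sqcup A'$. So under (A1) and (A2) pushout along any map $A\to A'$ is left exact. Let $B'=B\sqcup_AA'$ and let $E$ be an object over and under $B$. We obtain
$$(E\times_BA)\sqcup_AA'\;\simeq\;(E\sqcup_BB')\times_{B'}A'\;.$$
Define $B$-modules to be spectrum objects over $B$. Restriction of modules is then pullback and extension of scalars is pushout, and the displayed equivalence is the base change formula of \cite{Sp}.
\end{rem}

\section{Loop objects}

In this section $\cA$ is rational and satisfies (A2). We put $\cP:=\cA^\aug$. Our goal is

\begin{prop}\label{loops}
There is a functor $\sigma:\cP\to\Sp(\cP)$ with $\Omega^\infty\sigma\simeq\Omega^2$.
\end{prop}

Let $\CMon(\cP)$ be the category of commutative monoids in $\cP$ for the cartesian product.

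\begin{lem}\label{cogroup}
The functor $\Omega^2:\cP\to\cP$ lifts to $\CMon(\cP)$.
\end{lem}

\begin{proof}
By Quillen's theorem \cite{Qu} the homotopy theory of simply connected rational pointed spaces is that of differential graded Lie algebras over $\QQ$ in positive degrees. For a finite dimensional $\QQ$-vector space $W$, let $K(W)$ be the space corresponding to the free Lie algebra on $W$ placed in degree one. A wedge of simply connected rational spaces is rational. Hence $K$ is a functor to pointed spaces which takes finite direct sums to wedges, and $K(\QQ)=S^2_\QQ$.

For $X\in\cP$ and a pointed space $T$ write $X^T$ for the pointed cotensor. The contravariant functor $W\mapsto X^{K(W)}$ takes finite direct sums to products. Every object of an additive category is canonically a commutative comonoid for the direct sum. So $X^{S^2_\QQ}$ is a commutative monoid, functorially in $X$.

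Finally $S^2_\QQ$ is a telescope of self-maps of $S^2$ of positive degree. By Lemma \ref{degree} the natural map $X^{S^2_\QQ}\to X^{S^2}=\Omega^2X$ is an equivalence.
\end{proof}

\begin{lem}\label{deloop}
The forgetful functor $\CMon(\cP)\to\cP$ factors through $\Omega^\infty$.
\end{lem}

\begin{proof}
By (A2), realizations in $\CMon(\cP)$ are computed in $\cP$ and commute with finite limits. For $G\in\CMon(\cP)$ the two-sided bar construction gives a natural fibre sequence of simplicial objects in $\CMon(\cP)$,
$$G\longrightarrow B_\bullet(0,G,G)\longrightarrow B_\bullet(0,G,0)\;,$$
with constant first term. The middle term has an extra degeneracy, so its realization is the zero object. Write $BG$ for the realization of the last term. Realizing the fibre sequence gives a natural equivalence $G\simeq\Omega BG$. The sequence $(B^nG)_{n\ge0}$ is therefore a spectrum object with zeroth term $G$, functorially in $G$.
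\end{proof}

\begin{proof}[Proof of Proposition \ref{loops}]
Compose the functors of the two lemmas.
\end{proof}

\section{Modules}\label{modules}

In this section $\cA$ is rational and commutative, and
$$\cC:=\Sp(\cA^\aug)$$
is the category of modules over its initial object. The main result of the section is

\begin{thm}\label{tensor}
The category $\cC$ has the structure of a rational tensor category, and there is a symmetric monoidal functor $\gamma:(\cA,\sqcup)\to\cC$ with the following properties.
\begin{enumerate}
\item It is conservative and preserves limits and sifted colimits.
\item For every tensor category $\cC'$, composition with $\gamma$ is an equivalence from the space of exact symmetric monoidal functors $\cC\to\cC'$ to the space of left exact symmetric monoidal functors $(\cA,\sqcup)\to\cC'$.
\end{enumerate}
\end{thm}

We first construct $\gamma$ as a plain functor.

\begin{lem}\label{conservative}
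The following functors are conservative and preserve limits and sifted colimits:
$$(-)^+:\cA\to\cA^\aug,\qquad \Omega:\cA^\aug\to\cA^\aug,\qquad \Omega^\infty:\cC\to\cA^\aug\;.$$
\end{lem}

\begin{proof}
All three are right adjoints, and they preserve sifted colimits by (A2). For $f:A\to B$ the map $f^+$ is the pullback of $f$ along $B\times k\to B$. So $(-)^+$ is conservative by (A3).

Let $f$ be a map in $\cA^\aug$ such that $\Omega f$ is an equivalence, and let $K$ be its fibre. Then $\Omega K\simeq k$. The map $\Omega K\to k$ is a pullback of $k\to K$, so $k\to K$ is an equivalence by (A3). Hence so is $K\to k$. This map is a pullback of $f$, so $f$ is an equivalence.

If $g=(g_n)$ is a map of spectrum objects, then $\Omega^ng_n\simeq g_0$. So $\Omega^\infty$ is conservative because $\Omega$ is. This last argument uses only (A3).
\end{proof}

With $\sigma$ as in Proposition \ref{loops} we put
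$$u:=\Sigma^2\sigma:\cA^\aug\to\cC\qquad\text{and}\qquad\gamma(A):=u(A^+)\;.$$
These will turn out to be the augmentation ideal and the underlying module. By construction
\begin{equation}\label{key}
\Omega^\infty\Omega^2u\simeq\Omega^2\;.
\end{equation}
For $X\in\cA^\aug$ we have $(X\times k)\times_{k\times k}k\simeq X$. This gives a natural fibre sequence in $\cA^\aug$,
\begin{equation}\label{fibre}
X\longrightarrow X^+\longrightarrow k^+\;,
\end{equation}
whose first map is the adjunction unit and whose second map is induced by the augmentation.

\begin{lem}\label{underlying}
The functors $u$ and $\gamma$ are conservative and preserve limits and sifted colimits. We have $u\Omega^\infty\simeq\id_\cC$. For $X\in\cA^\aug$ there is a naturally split fibre sequence $u(X)\to\gamma(X)\to\gamma(k)$. In particular $\id_\cC$ is a retract of $\gamma\Omega^\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{conservative} the functors $\Omega^\infty\Omega^2$ and $\Omega^2$ are conservative and preserve limits and sifted colimits, so they also reflect these. By (\ref{key}) $u$ has the same properties, and then so does $\gamma$.

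From (\ref{key}) we get $\Omega^\infty(\Omega^2u\Omega^\infty)\simeq\Omega^2\Omega^\infty\simeq\Omega^\infty\Omega^2$. By (F1) this implies $\Omega^2u\Omega^\infty\simeq\Omega^2$ as endofunctors of $\cC$. As $\Omega^2$ is invertible on $\cC$, we have $u\Omega^\infty\simeq\id$. The fibre sequence is the image of (\ref{fibre}) under $u$. It is split by $k\to X$.
\end{proof}

\begin{lem}\label{universal}
For every stable $\infty$-category $\cD$ the functor
$$\gamma^*:\Fun^\lex(\cC,\cD)\longrightarrow\Fun^\lex(\cA,\cD)$$
is an equivalence.
\end{lem}

\begin{proof}
We show that composition with $u$ and composition with $(-)^+$ are both equivalences.

The inverse of $u^*:\Fun^\lex(\cC,\cD)\to\Fun^\lex(\cA^\aug,\cD)$ is composition with $\Omega^\infty$. One composite is the identity because $u\Omega^\infty\simeq\id$. For the other let $H:\cA^\aug\to\cD$ be left exact. By (\ref{key}),
$$\Omega^2H\Omega^\infty u\simeq H\Omega^\infty\Omega^2u\simeq H\Omega^2\simeq\Omega^2H\;,$$
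naturally in $H$. Since $\cD$ is stable, $H\Omega^\infty u\simeq H$ naturally in $H$.

For a left exact $G:\cA\to\cD$ define $\bar G(X):=\fib(G(X)\to G(k))$. This is a left exact functor on $\cA^\aug$, and $\bar G(A\times k)\simeq G(A)$. Conversely, if $G(A)=H(A^+)$ for a left exact $H$, then $\bar G\simeq H$ by (\ref{fibre}). So $G\mapsto\bar G$ is inverse to composition with $(-)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Pass to a larger universe and let $\Lex$ be the $\infty$-category of $\infty$-categories with finite limits and left exact functors. It is presentable and closed symmetric monoidal. Maps out of a tensor product are functors which are left exact in each variable, and the internal Hom is $\Fun^\lex$. This is \cite[\S 4.8.1]{HA} after passing to opposite categories.

The stable $\infty$-categories form a full subcategory of $\Lex$ whose inclusion is accessible and preserves limits \cite[\S 1.1.4]{HA}. So it has a left adjoint $L$. If $\cD$ is stable, then so is $\Fun^\lex(\mathcal X,\cD)$ for every $\mathcal X$. Hence $L$-equivalences are stable under tensor products and (F4) applies.

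Axiom (A1) says that $(\cA,\sqcup)$ is a commutative algebra in $\Lex$. Lemma \ref{universal} says that $\gamma$ exhibits $\cC$ as $L\cA$. By (F4), $\cC$ acquires a symmetric monoidal structure which is exact in each variable, $\gamma$ becomes symmetric monoidal, and (2) holds. Property (1) is part of Lemma \ref{underlying}.

By Lemma \ref{underlying}, $M\otimes N$ is a natural retract of
$$\gamma(\Omega^\infty M)\otimes\gamma(\Omega^\infty N)\simeq\gamma(\Omega^\infty M\sqcup\Omega^\infty N)\;.$$
This functor preserves sifted colimits in each variable, hence so does $\otimes$. Being also exact in each variable, $\otimes$ preserves all colimits in each variable.

Finally, multiplication by $d$ on $\Omega^2M$ is induced by the degree $d$ map of $S^2$. It becomes an equivalence after applying $\Omega^\infty$, by Lemma \ref{degree}. Since $\Omega^\infty$ is conservative and $\Omega^2$ is invertible on $\cC$, the category $\cC$ is rational.
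\end{proof}

\section{Algebras}\label{algebras}

We come to the main result of the paper.

\begin{thm}\label{main}
For a presentable $\infty$-category $\cA$ the following are equivalent.
\begin{enumerate}
\item There is a rational tensor category $\cC$ with $\cA\simeq\CAlg(\cC)$.
\item $\cA$ is rational and satisfies {\rm(A1)}, {\rm(A2)} and {\rm(A3)}.
\end{enumerate}
In this case one can take $\cC=\Sp(\cA^\aug)$ with the tensor product of Theorem \ref{tensor}.
\end{thm}

Assume (2) and keep the notation of Section \ref{modules}. By (F2) the symmetric monoidal functor $\gamma$ lifts to a functor
$$\Gamma:\cA\longrightarrow\CAlg(\cC)$$
which preserves finite coproducts. By Theorem \ref{tensor}(1), $\Gamma$ is conservative and preserves limits and sifted colimits. Hence it preserves all colimits.

Put $\cB:=\CAlg(\cC)^\aug$. We also write $\Gamma$ for the induced functor $\cA^\aug\to\cB$, which preserves limits and colimits as well. Lemma \ref{underlying} gives $v\Gamma\simeq u$. The functor $v$ has the left adjoint $\Sym$, with $v\,\Sym(M)=\bigoplus_{m\ge1}(M^{\otimes m})_{h\Sigma_m}$. The functor $u$ is accessible and preserves limits, so it has a left adjoint $F$. The unit $M\to uFM\simeq v\Gamma FM$ induces a natural map in $\cB$,
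$$\alpha_M:\Sym(M)\longrightarrow\Gamma F(M)\;.$$
We will show that it is an equivalence, first after stabilization. Note that $\CAlg(\cC)$ is rational and commutative by Lemma \ref{necessary}, so the results of the previous sections apply to $\cB$.

\begin{lem}\label{stable}
The map $\Sigma^\infty\alpha_M$ is an equivalence in $\Sp(\cB)$.
\end{lem}

\begin{proof}
Write $Q=\Omega^\infty\Sigma^\infty\simeq\colim_n\Omega^n\Sigma^n$, both on $\cA^\aug$ and on $\cB$. The functor $\Gamma$ preserves suspensions, loops and sequential colimits. So it commutes with $Q$ and with the unit $\id\to Q$. Consider the composite
$$M\xrightarrow{\;a\;}vQ\,\Sym(M)\xrightarrow{\;vQ\alpha_M\;}vQ\Gamma F(M)\simeq u\Omega^\infty\Sigma^\infty F(M)\;,$$
where $a$ is given by the adjunction units.

We have $vQ\,\Sym(M)\simeq\colim_n\Omega^n\,v\,\Sym(\Sigma^nM)=P_1(v\,\Sym)(M)$. So $a$ is an equivalence by (F5).

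The whole composite is the unit of the adjunction between $\Sigma^\infty F$ and $u\Omega^\infty$. It is an equivalence because $u\Omega^\infty$ is an equivalence of categories (Lemma \ref{underlying}).

Thus $v\Omega^\infty\Sigma^\infty\alpha_M$ is an equivalence, and the claim follows from (F3).
\end{proof}

\begin{lem}\label{free}
The map $\alpha_M$ is an equivalence for every $M\in\cC$.
\end{lem}

\begin{proof}
Let $R\in\cB$. By Proposition \ref{loops} applied to $\cB$ we have $\Omega^2R\simeq\Omega^\infty N$ for some $N\in\Sp(\cB)$. Hence
$$\Map(\Sigma^2\alpha_M,R)\simeq\Map(\alpha_M,\Omega^\infty N)\simeq\Map(\Sigma^\infty\alpha_M,N)\;,$$
which is an equivalence by Lemma \ref{stable}. So $\Sigma^2\alpha_M$ is an equivalence. Both $\Sym$ and $\Gamma F$ preserve colimits, so $\Sigma^2\alpha_M\simeq\alpha_{\Sigma^2M}$. Every object of $\cC$ is a double suspension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
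Lemma \ref{necessary} shows that (1) implies (2). Assume (2). The functor $\Gamma:\cA\to\CAlg(\cC)$ preserves limits and colimits, so it has a left adjoint $\Lambda$.

Since $\gamma=u\circ(-)^+$, the left adjoint of $\gamma$ is $F$ followed by forgetting the augmentation. Its unit is the composite $M\to u(FM)\to\gamma(FM)$, where the second map is the one of Lemma \ref{underlying}. It follows that $\Lambda\,\Sym(M)\simeq F(M)$ and that the unit $\Sym(M)\to\Gamma\Lambda\,\Sym(M)$ is $\alpha_M$.

By Lemma \ref{free} the unit $\id\to\Gamma\Lambda$ is an equivalence on free algebras. Both sides preserve realizations, and every commutative algebra is a realization of free ones. So the unit is always an equivalence. By a triangle identity $\Gamma$ takes the counit to an equivalence. As $\Gamma$ is conservative, the counit is an equivalence too.
\end{proof}

\section{Functoriality}

Let $\mathrm{Tens}_\QQ$ be the $\infty$-category of rational tensor categories and tensor functors. Let $\mathrm{Comm}_\QQ$ be the $\infty$-category of rational commutative presentable $\infty$-categories and functors preserving colimits and finite limits.

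\begin{thm}\label{functorial}
The functor $\CAlg:\mathrm{Tens}_\QQ\to\mathrm{Comm}_\QQ$ is an equivalence.
\end{thm}

\begin{proof}
It is essentially surjective by Theorem \ref{main}. Let $\cC_0,\cC'\in\mathrm{Tens}_\QQ$, put $\cA=\CAlg(\cC_0)$, and let $\cC$, $\gamma$ and $\Gamma$ be as above.

By (F2) a map $\cA\to\CAlg(\cC')$ in $\mathrm{Comm}_\QQ$ is the same as a left exact symmetric monoidal functor $G:(\cA,\sqcup)\to\cC'$ preserving sifted colimits. By Theorem \ref{tensor}(2), left exact symmetric monoidal functors $G$ correspond to exact symmetric monoidal functors $G':\cC\to\cC'$ with $G'\gamma\simeq G$. If $G'$ preserves sifted colimits then so does $G$. The converse holds because $G'$ is a retract of $G\Omega^\infty$. Hence $G'\mapsto\CAlg(G')\circ\Gamma$ is an equivalence
$$\Map_{\mathrm{Tens}_\QQ}(\cC,\cC')\simeq\Map_{\mathrm{Comm}_\QQ}(\cA,\CAlg(\cC'))\;.$$

For $\cC'=\cC_0$ the identity of $\cA$ gives a tensor functor $\Theta:\cC\to\cC_0$ with $\CAlg(\Theta)\circ\Gamma\simeq\id$. Then $\Theta u$ is the augmentation ideal functor $v$ of $\CAlg(\cC_0)$. So $\Theta\simeq\Theta u\Omega^\infty\simeq v\Omega^\infty$ is an equivalence by (F3). Under $\Theta$ the displayed equivalence becomes the map induced by $\CAlg$.
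\end{proof}

\begin{cor}\label{linear}
Let $\cC$ be a rational tensor category and $\Phi:\cA\to\CAlg(\cC)$ a conservative functor which preserves colimits and finite limits. Then there are a conservative tensor functor $\varphi:\cC'\to\cC$ and an equivalence $\cA\simeq\CAlg(\cC')$ under which $\Phi$ becomes $\CAlg(\varphi)$.
\end{cor}

\begin{proof}
By Lemma \ref{necessary}, $\Phi$ is a map in $\mathrm{Comm}_\QQ$. Theorem \ref{functorial} gives $\cC'$ and $\varphi$. The functor $\varphi\simeq v\Phi\Omega^\infty$ is a composite of conservative functors.
\end{proof}

\begin{ex}
Let $T$ be a colimit preserving monad on $\CAlg(\cC)$, with $\cC$ rational. The corollary applies to the category of $T$-algebras. So $T$-algebras are just commutative algebras in another tensor category. Over $\QQ$ this includes the derived plethories of \cite{AHKN}, and no flatness is needed.
\end{ex}

\begin{ex}
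Let $E$ be a normed motivic spectrum over a noetherian scheme, with rational underlying spectrum. Normed spectra form a presentable $\infty$-category, and the forgetful functor to motivic $E_\infty$-ring spectra is conservative and preserves limits and colimits \cite[Proposition 7.6]{BH}. Hence normed $E$-algebras are the $E_\infty$-algebras in a tensor category which maps conservatively to $E$-modules.
\end{ex}

\section{$E_\infty$-operads}

From now on we make no rationality assumption. Let $\cV$ be a tensor category with unit $\one$. An operad $\cO$ in $\cV$ is an associative algebra in symmetric sequences for the composition product (see \cite{BCN}, \cite{Ha}). Operations of arity zero are allowed. The category $\cA=\Alg_\cO(\cV)$ is presentable. The forgetful functor $U:\cA\to\cV$ is conservative and preserves limits and sifted colimits, so (A2) and (A3) hold. Its left adjoint $F$ satisfies
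$$UF(Y)=\bigoplus_{n\ge0}(\cO(n)\otimes Y^{\otimes n})_{h\Sigma_n}\;.$$
The initial algebra $k$ has underlying object $L:=\cO(0)$. Its algebra structure is a map $\cO\to\End(L)$ to the endomorphism operad, whose $n$-th term is the internal Hom from $L^{\otimes n}$ to $L$.

\begin{thm}\label{operads}
Assume that the unit $\one\to\cO(1)$ is an equivalence. Then $\Alg_\cO(\cV)$ satisfies {\rm(A1)} if and only if $L$ is invertible and $\cO\to\End(L)$ is an equivalence. In this case $A\mapsto L^{-1}\otimes UA$ lifts to an equivalence $\Alg_\cO(\cV)\simeq\CAlg(\cV)$.

In particular, if $\cO(0)\simeq\one\simeq\cO(1)$, then {\rm(A1)} holds if and only if $\cO$ is the $E_\infty$-operad.
\end{thm}

The theorem will follow from the next statement. It is a homotopical form of the property of the linear isometries operad on which \cite{EKMM}, \cite{KM} and \cite{Sp} base their tensor products.

\begin{prop}\label{composition}
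Assume that $\one\to\cO(1)$ is an equivalence and that $\cA$ satisfies {\rm(A1)}. Then for all $r\ge1$ and $n\ge0$ composition in the last input,
$$c_{r,n}:\cO(r+1)\otimes\cO(n)\longrightarrow\cO(r+n)\;,$$
is an equivalence.
\end{prop}

\begin{proof}
Fix $r$ and let $B\in\cA$. In the category of $\cO$-algebras in $\NN^r$-graded objects of $\cV$, form the coproduct of $B$, placed in degree zero, with the free algebra on $r$ copies $x_1,\dots,x_r$ of $\one$, placed in the $r$ basic degrees. Let $E(B)$ be its part of degree $(1,\dots,1)$. Forgetting the grading is a tensor functor, so $E(B)$ is a natural direct summand of $U(B\sqcup F(\one^{\oplus r}))$. By (A1) the functor $E$ is left exact. It also preserves sifted colimits.

Evaluating operations on $x_1,\dots,x_r$ and $B$ gives a natural map $\cO(r+1)\otimes UB\to E(B)$. Its cofibre $G(B)$ is again left exact in $B$ and preserves sifted colimits. For a free algebra we have $E(FY)=\bigoplus_n(\cO(r+n)\otimes Y^{\otimes n})_{h\Sigma_n}$, and the map is the sum of the maps induced by the $c_{r,n}$. Writing $N_n$ for the cofibre of $c_{r,n}$ we obtain
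\begin{equation}\label{layers}
G(FY)\simeq\bigoplus_{n\ge0}(N_n\otimes Y^{\otimes n})_{h\Sigma_n}\;.
\end{equation}
By assumption $N_1=0$. We have to show that all $N_n$ vanish.

We regard $F$ as a functor to $\cA^\aug$ by means of $F(Y)\to F(0)=k$. Its right adjoint is then $\bar U(X)=\fib(UX\to Uk)$. Let $\bar G(X)=\fib(G(X)\to G(k))$. This is a left exact functor on $\cA^\aug$ which preserves filtered colimits, and $\bar GF$ is the part $n\ge1$ of (\ref{layers}). By (F5) and $P_1F\simeq\Omega^\infty\Sigma^\infty F$ we get
$$\bar G\Omega^\infty\Sigma^\infty F(Y)\simeq P_1(\bar GF)(Y)\simeq N_1\otimes Y=0\;.$$
The functor $\bar G\Omega^\infty$ is exact and preserves filtered colimits, so it preserves all colimits. The objects $\Sigma^\infty F(Y)$ generate $\Sp(\cA^\aug)$ under colimits, since the right adjoint $\bar U\Omega^\infty$ of $\Sigma^\infty F$ is conservative. Hence $\bar G\Omega^\infty=0$.

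Now let $n\ge1$. The layer $D_nF$ is $n$-homogeneous, so it factors through $\Omega^\infty$. Using (F5) once more,
$$(N_n\otimes Y^{\otimes n})_{h\Sigma_n}\simeq D_n(\bar GF)(Y)\simeq\bar G(D_nF(Y))=0\;.$$
For $Y=\one^{\oplus n}$ the left side has $N_n$ as a direct summand. So $N_n=0$ for $n\ge1$.

By (\ref{layers}) the map $N_0=G(k)\to G(B)$ is now an equivalence for free $B$. Every algebra is a realization of free ones, so it is an equivalence for all $B$. Take $B=*$. Since $G$ is left exact, $N_0\simeq G(*)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{operads}]
Assume (A1). The equivalence $c_{1,0}:\cO(2)\otimes L\to\cO(1)\simeq\one$ shows that $L$ is invertible. Composing the equivalences $c_{r,0}$ shows that the structure maps $\cO(n)\otimes L^{\otimes n}\to L$ of the initial algebra are equivalences. As $L$ is invertible, their adjoints are equivalences too, that is, $\cO\simeq\End(L)$.

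Conversely let $L$ be invertible and $\cO\simeq\End(L)$. The symmetric sequence with $L$ in arity one and zero elsewhere is invertible for the composition product, and it acts on $\cV$ as $L\otimes-$. Conjugation by it takes $\End(\one)$ to $\End(L)$. The commutative algebra $\one$ identifies the $E_\infty$-operad with $\End(\one)$. This gives the stated equivalence $\Alg_\cO(\cV)\simeq\CAlg(\cV)$, and (A1) follows from Lemma \ref{necessary}.
\end{proof}

\section{Appendix}

Here we record what (A1) implies for a general algebraic theory over a stable base. The hypothesis of the following theorem holds for algebras over any monad on a presentable stable $\infty$-category which preserves sifted colimits. Examples are algebras over coloured operads with arbitrary unary part, and derived commutative rings.

\begin{thm}\label{embedding}
Assume that there is a conservative functor $U:\cA\to\cE$ to a presentable stable $\infty$-category which preserves finite limits and sifted colimits. Then $\cA$ satisfies {\rm(A1)} if and only if there are a tensor category $\cD$ and a conservative functor $\cA\to\CAlg(\cD)$ preserving colimits and finite limits.
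\end{thm}

\begin{proof}
One direction is Lemma \ref{necessary}. Assume (A1). Choose an uncountable regular cardinal $\kappa$ such that $\cA$ is $\kappa$-presentable and the subcategory $\cA^\kappa$ of $\kappa$-compact objects is closed under finite limits. Give $\cP=\Fun((\cA^\kappa)^\op,\Sp)$ the Day convolution for $\sqcup$, so that the stable Yoneda functor $y:\cA^\kappa\to\cP$ is symmetric monoidal. Let $S$ consist of all shifts of the comparison maps
$$y(\lim p)\longrightarrow\lim(yp)\qquad\text{and}\qquad\colim(yq)\longrightarrow y(\colim q)\;,$$
where $p$ runs through the finite diagrams and $q$ through the $\kappa$-small sifted diagrams in $\cA^\kappa$.

For $B\in\cA^\kappa$ the functor $B\sqcup-$ preserves sifted colimits, and by (A1) it preserves finite limits. So $S$ is stable under $y(B)\otimes-$. The shifts of the $y(B)$ generate $\cP$ under colimits. By (F4) the localization $\cD$ of $\cP$ at $S$ is a tensor category.

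The functor $\cA^\kappa\to\cD$ is symmetric monoidal and preserves finite limits and $\kappa$-small sifted colimits. It therefore lifts to a left exact functor $\cA^\kappa\to\CAlg(\cD)$ preserving $\kappa$-small colimits. Its extension $\Gamma:\cA\to\CAlg(\cD)$ by $\kappa$-filtered colimits preserves all colimits \cite[5.5.1.9]{HTT}. It preserves the terminal object, which lies in $\cA^\kappa$. It preserves pullbacks because every cospan in $\cA$ is a $\kappa$-filtered colimit of cospans in $\cA^\kappa$, and such colimits commute with pullbacks on both sides.

The restriction of $U$ to $\cA^\kappa$ extends to a colimit preserving functor $\cP\to\cE$. This functor inverts $S$, so it induces $w:\cD\to\cE$. The composite $\cA\xrightarrow{\Gamma}\CAlg(\cD)\to\cD\xrightarrow{w}\cE$ agrees with $U$ on $\cA^\kappa$ and preserves $\kappa$-filtered colimits. So it is equivalent to $U$, and $\Gamma$ is conservative.
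\end{proof}

We end with examples showing that rationality, (A1) and (A3) cannot be omitted from Theorem \ref{main}. By (F3), a category with $\Sp(\cA^\aug)=0$ is of the form $\CAlg(\cC)$ only if it is trivial.

\begin{ex}
Let $\cA$ be the opposite of the $\infty$-category of $p$-profinite spaces. Taking cochains with coefficients in $\FF_p$ gives a functor $\cA\to\CAlg(D(\FF_p))$. It preserves limits, because cohomology is represented by $p$-finite spaces. It preserves colimits by the Eilenberg--Moore theorem, and it is conservative by the Whitehead theorem for $p$-profinite spaces (see \cite{DAG}). So $\cA$ is commutative by Lemma \ref{necessary}.

Cochain algebras have no homotopy in positive degrees. The augmentation ideals of the terms of a spectrum object are the successive suspensions of one complex, so they all vanish. Hence $\Sp(\cA^\aug)=0$, and $\cA$ is not of the form $\CAlg(\cC)$ for any tensor category $\cC$. In particular one cannot ask for an equivalence in Theorem \ref{embedding}.
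\end{ex}

\begin{ex}
Associative differential graded $\QQ$-algebras form a rational category satisfying (A2) and (A3). By Theorem \ref{operads} it does not satisfy (A1). The poset $\{0<1\}$ is rational and satisfies (A1) and (A2), but not (A3), and it has $\Sp(\cA^\aug)=0$.
\end{ex}

\begin{thebibliography}{EKMM}

\bibitem[AHKN]{AHKN} B. Antieau, E. H\"ubner, D. Kubrak, J. Nuiten, \emph{Derived plethystic algebra}, arXiv:2610.12839.

\bibitem[At]{At} M. Atontsa Nguemo, \emph{Goodwillie calculus in the category of algebras over a chain complex operad}, arXiv:1904.13100.

\bibitem[BH]{BH} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem[BM]{BM} M. Basterra, M. A. Mandell, \emph{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. 249 (2005).

\bibitem[BlH]{BlH} M. Blans, G. Heuts, \emph{A characterization of the spectral Lie operad}, arXiv:2606.17313.

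\bibitem[BCN]{BCN} L. Brantner, R. Campos, J. Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem[Ca]{Ca} M. Carlson, \emph{Classification of plethories in characteristic zero}, arXiv:1701.01314.

\bibitem[DHV]{DHV} B. S. Deval, M. Hartl, T. Van der Linden, \emph{Intrinsic tensor products and a Ganea-type extension of the five-term exact sequence}, arXiv:2512.03951.

\bibitem[Di]{Di} Y. Diers, \emph{Categories of commutative algebras}, Oxford University Press, 1992.

\bibitem[EKMM]{EKMM} A. D. Elmendorf, I. Kriz, M. A. Mandell, J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

\bibitem[GGN]{GGN} D. Gepner, M. Groth, T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Ha]{Ha} R. Haugseng, \emph{$\infty$-operads as monoids in symmetric sequences}, arXiv:1708.09632.

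\bibitem[HL]{HL} G. Heuts, M. Land, \emph{Formality of $\mathbb E_n$-algebras and cochains on spheres}, arXiv:2407.00790.

\bibitem[KM]{KM} I. Kriz, J. P. May, \emph{Operads, algebras, modules and motives}, Ast\'erisque 233 (1995).

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[DAG]{DAG} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.

\bibitem[NS]{NS} T. Nikolaus, S. Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. 17 (2017).

\bibitem[Qu]{Qu} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).

\bibitem[RVV]{RVV} \"U. Reimaa, T. Van der Linden, C. Vienne, \emph{Associativity and the cosmash product in operadic varieties of algebras}, arXiv:2206.12096.

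\bibitem[SS]{SS} S. Schwede, B. Shipley, \emph{Stable model categories are categories of modules}, Topology 42 (2003).

\bibitem[Sh]{Sh} Y. Shi, \emph{Universal property of the Bousfield--Kuhn functor}, arXiv:2410.01116.

\bibitem[Sp]{Sp} M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.

\bibitem[TV]{TV} B. To\"en, G. Vezzosi, \emph{Homotopical algebraic geometry II: Geometric stacks and applications}, Mem. Amer. Math. Soc. 193 (2008).

\end{thebibliography}

\end{document}
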